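\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\cH{\mathcal{H}}
\def\cU{\mathcal{U}}
\def\cUbal{\cU^{\mathrm{Bal}}}
\def\eps{\varepsilon}

\title{A short proof of the bijection for\\ essentially 3-connected toroidal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonichon, Fusy and L\'ev\^eque encoded essentially $3$-connected toroidal maps by means of a bijection between balanced precubic unicellular maps and certain bipartite toroidal maps whose faces are quadrangles and one hexagon. We give a short self-contained proof of this bijection. We draw the map on the flat torus and weight each corner according to how much the drawing turns there. The inverse bijection is then read off from shortest paths for these weights. The proof uses neither Schnyder woods, nor lattices of orientations, nor a meta-bijection. The existence of balanced Schnyder orientations, on which the original proof depends, comes out as a by-product.
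\end{abstract}

\section{Introduction}

Many families of planar maps can be generated from trees by a closure procedure, in which the leaves are attached one after the other so as to create faces. An important example, due to Fusy, Poulalhon and Schaeffer~\cite{FPS}, turns binary trees into irreducible quadrangular dissections of a hexagon, and thereby encodes $3$-connected planar maps. The closure is usually easy to define, and the work lies in inverting it. The standard method is to show that the map has an orientation with prescribed outdegrees, and to select the minimal one in the lattice of such orientations~\cite{Propp,Felsner}.

On the torus, trees are replaced by unicellular maps, and the orientations have to satisfy a further condition, called balancedness, along non-contractible cycles. Bijections of this kind have been found for essentially simple triangulations~\cite{DGL}, for essentially $4$-connected triangulations~\cite{BL}, for maps of prescribed essential girth~\cite{FL}, and by Bonichon, Fusy and L\'ev\^eque~\cite{BFL} for essentially $3$-connected maps. To our knowledge the proof in~\cite{BFL} is the only one available for the last result. It starts from the existence of balanced Schnyder orientations, which is established in~\cite{GL,Lev} by contracting edges and analysing cases. (Other existence arguments are known for triangulations~\cite{GKL} and for $d$-angulations of essential girth $d$~\cite{FL}.) It then passes to the minimal such orientation, studies its rightmost walks with the help of an auxiliary triangulation, and applies a meta-bijection~\cite{FL} that comes from the work of Bernardi and Chapuy~\cite{BC}.

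In this article we prove the main theorem of~\cite{BFL} without any of these tools. The idea is to give the angle $2\pi/3$ to every corner at a node of the unicellular map. The map is then balanced exactly when these angles agree, along every cycle, with the turning of an \emph{arbitrary} drawing on the flat torus. So a drawing provides the balanced homology class for free, at the price of allowing negative weights. What remains is to correct these weights by a potential, and shortest paths do so provided that no closed walk has negative weight. We check this by counting the edge-sides of the faces that a closed walk visits. Apart from elementary topology of surfaces, the only outside result we use is the Gauss--Bonnet formula in the flat case.

Several ingredients are borrowed. Using distances to find a feasible flow in a given homology class is a classical technique, see Miller and Naor~\cite{MN} for the plane and Chambers, Erickson and Nayyeri~\cite{CEN} for surfaces. It is closely related to the height functions of Thurston~\cite{Thurston} and Propp~\cite{Propp}. Our markings are a way of writing the biorientations of~\cite{FPS,BFL}, and the count in Lemma~\ref{lem:image} is the one used in these two papers. Our contribution is the choice of the weights, the inequality of Lemma~\ref{lem:ring}, and the direct passage from distances to the unicellular map.

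The theorem is recalled in Section~\ref{sec:main}. The inverse bijection is described in Section~\ref{sec:inverse}, and the proof is completed in Section~\ref{sec:proof}. Section~\ref{sec:schnyder}, which is not needed for the theorem, recovers balanced Schnyder orientations.

\section{Preliminaries on maps}\label{sec:prelim}

A \emph{toroidal map} is a cellular embedding of a connected graph in the oriented torus, considered up to orientation-preserving homeomorphism. Unless stated otherwise our maps are toroidal and \emph{bipartite}, that is, properly colored in black and white. Hence they have no loops, and their closed walks have even length. A map is \emph{6-quadrangular} if one face, the \emph{root-face}, has degree $6$, and the other faces, the \emph{quadrangles}, have degree $4$.

Every edge has two \emph{sides}, and we direct each side so that its face is on its right. A \emph{region} is an open subset $R$ of the torus that is a union of vertices, edges and faces. Its \emph{boundary sides} are the sides whose face is in $R$ and whose edge is not, and their number is denoted by $\ell(R)$. If $R$ is homeomorphic to an open disk we call it a \emph{disk-region}. Its boundary sides then form a closed walk, which \emph{encloses} $R$.

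A \emph{corner} lies between a side $s$ and the next side $s'$ of the same face. We say that it \emph{precedes} $s'$, and we regard it as an arc \emph{from} the edge of $s$ \emph{to} the edge of $s'$. This arc goes counterclockwise around the vertex of the corner and clockwise along its face. We obtain a directed graph on the set of edges, in which every edge is entered by two corners (one at each end, each preceding one of its sides) and left by two corners. This graph is connected and Eulerian, hence strongly connected. Its directed walks are called \emph{corner walks}. For a function $g$ on corners and a corner walk $P$, we write $g(P)$ for the sum of $g$ along $P$.

Two consecutive corners of a corner walk are either at the same vertex, and then the walk \emph{crosses} the edge between them, or at the two ends of that edge, and then the walk \emph{follows} one of its sides (see Figure~\ref{fig:steps}). A \emph{circuit} is a closed corner walk with no repeated corner. For instance the corners around a vertex, or around a face, form a circuit. We draw a circuit $\Gamma$ as a curve that passes through its corners close to their vertices, and runs just to the right of the sides it follows. Since no corner is repeated, this is a simple closed curve. We set
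\[
\rho(\Gamma)=\begin{cases}
1&\text{if $\Gamma$ bounds a disk on its left,}\\
-1&\text{if $\Gamma$ bounds a disk on its right,}\\
0&\text{if $\Gamma$ is non-contractible.}
\end{cases}
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,scale=0.65]
\begin{scope}
\draw[thick] (0,0) circle (1);
\draw[thick,fill=gray!60] (4,0) circle (1);
\draw[thick] (1,0)--(3,0);
\draw[->,very thick,red] (-60:1.15) arc (-60:60:1.15);
\node at (2,-1.7) {(a)};
\end{scope}
\begin{scope}[xshift=9cm]
\draw[thick] (0,0) circle (1);
\draw[thick,fill=gray!60] (4,0) circle (1);
\draw[thick] (1,0)--(3,0);
\draw[->,very thick,red] (-60:1.15) arc (-60:-8:1.15) -- ++(1.722,0) arc (188:240:1.15);
\node at (2,-1.7) {(b)};
\end{scope}
\end{tikzpicture}
\caption{(a) A corner walk crossing an edge. (b) A corner walk following a side. The vertices are blown up into disks.}
\label{fig:steps}
\end{figure}

A function $g$ on corners is a \emph{gradient} if there is a function $h$ on edges such that $g(c)=h(e)-h(e')$ for every corner $c$ from $e$ to $e'$. The directed graph of corners is cellularly embedded in the torus (it is the medial map), and its faces are bounded by the vertex circuits and the face circuits. Its cycle space is therefore spanned by these circuits together with any family of circuits that generates the first homology group of the torus. So $g$ is a gradient if and only if it sums to zero along all of them.

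\section{Main result}\label{sec:main}

The family $\cH$ of~\cite{BFL} consists of the bipartite 6-quadrangular toroidal maps with two properties. First, they are \emph{essentially irreducible}: a closed walk of length at most $4$ encloses no disk-region other than a face. Second, the root-face is the only disk-region that contains the root-face and is enclosed by a closed walk of length $6$. As closed walks have even length, the two properties together read as follows.
\begin{quote}
$(\ast)$\ \ Every disk-region $R$ that is not a face satisfies $\ell(R)\geq 6$, and $\ell(R)\geq 8$ if $R$ contains the root-face.
\end{quote}

We denote by $\cU$ the family of bipartite toroidal maps with a single face whose vertices have degree $3$ (the \emph{nodes}) or $1$ (the \emph{leaves}). An edge is \emph{pending} if it has a leaf as an end, and \emph{plain} otherwise. Since $U\in\cU$ has a single face, its cycles are all non-contractible, and they generate the first homology group of the torus. The map $U$ is \emph{balanced} if every cycle has as many incident half-edges on its left as on its right. The balanced maps form the family $\cUbal$.

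The \emph{closure} $\psi(U)$ of $U\in\cU$ is defined as follows. Call the face of $U$ the root-face. Read its contour with the face on the right, and record a letter $a$ for each side of a plain edge and a letter $b$ for each leaf. By Euler's formula this cyclic word satisfies $|a|=2|b|+6$, so it contains a factor $baaa$ as long as it contains a $b$. The \emph{local closure} of this factor attaches the leaf to the endpoint of the third side. It cuts a quadrangle off the root-face, makes the pending edge plain, and replaces $baaa$ by $a$, which preserves the relation $|a|=2|b|+6$. Distinct factors $baaa$ are disjoint, so local closures commute. Performing them until no leaf is left gives a well-defined bipartite 6-quadrangular map $\psi(U)$, whose vertices are the nodes of $U$.

\begin{theorem}[{\cite[Theorem 1]{BFL}}]\label{thm:main}
Closure is a bijection $\psi\colon\cUbal\to\cH$. For each of the two colors, $\psi(U)$ has as many vertices of that color as $U$ has nodes of that color.
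\end{theorem}

The second assertion is clear from the construction, so our task is to prove the first. In~\cite[Section 3]{BFL} the generating function of rooted essentially $3$-connected toroidal maps is deduced from Theorem~\ref{thm:main}. We do not revisit that deduction.

\section{The inverse bijection $\phi$}\label{sec:inverse}

In this section $H$ is a bipartite 6-quadrangular toroidal map.

\subsection{Markings and openings}

A \emph{marking} of $H$ is a choice of one corner in each quadrangle, and of none in the root-face. We identify it with its indicator function $\mu$. The \emph{first side} of a quadrangle $f$ is the side preceded by its marked corner, and the \emph{parent} of $f$ is the face on the other side of that edge. The marking is \emph{admissible} if
\begin{itemize}
\item[(i)] every vertex has exactly three unmarked corners, and
\item[(ii)] from every quadrangle, taking parents repeatedly leads to the root-face.
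\end{itemize}
The \emph{opening} of an admissible marking is obtained as follows: for each marked corner, detach the edge that it enters from the vertex of the corner, and end this edge with a new leaf.

\begin{lemma}\label{lem:opening}
The maps $U\in\cU$ with $\psi(U)=H$ are exactly the openings of the admissible markings of $H$.
\end{lemma}

\begin{proof}
Suppose that $\psi(U)=H$. At each local closure, mark the corner of the new quadrangle at which the leaf has been attached. The parent of this quadrangle is created later or is the final root-face, which gives (ii). Each attached leaf adds one marked corner to a node, which gives (i). The opening of this marking is $U$.

Conversely, given an admissible marking, use (ii) to treat the quadrangles in an order where each one comes after its parent. When we come to a quadrangle $f$, its parent has been merged into the root-face and the contour of $f$ is intact. Detaching the edge of its first side merges $f$ into the root-face and replaces a letter $a$ by $baaa$. This is the reverse of a local closure. The final map has a single face, and by (i) it belongs to $\cU$.
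\end{proof}

\subsection{Weights}\label{sec:weights}

Draw $H$ smoothly on the flat torus $\mathbb{R}^2/\mathbb{Z}^2$. By twisting each edge near its middle, arrange that it contains a short horizontal segment that runs from left to right when one goes from the white end to the black end. Now thicken each vertex, together with its half-edges up to these segments, into a disk with smooth boundary that meets the segments at right angles. Every edge then looks as in Figure~\ref{fig:steps}.

A corner $c$ has become a counterclockwise arc on the boundary of a disk. Its tangent points upward at both ends if the disk is white, and downward at both ends if it is black. So the tangent turns along $c$ by an angle $2\pi t(c)$ with $t(c)\in\mathbb{Z}$. We define the \emph{weight} of $c$ as
\[
w(c)=1-3\,t(c).
\]
These integers depend on the drawing, which we fix once and for all. Their sums along circuits do not.

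\begin{lemma}\label{lem:weight}
If a circuit $\Gamma$ makes $x$ crossings and follows $y$ sides, then
\begin{equation}\label{eq:weight}
2w(\Gamma)=2x-y-6\rho(\Gamma).
\end{equation}
In particular the circuit around a vertex $v$ has weight $\deg(v)-3$, the circuit around a quadrangle has weight $1$, and the circuit around the root-face has weight $0$.
\end{lemma}

\begin{proof}
A piecewise smooth simple closed curve $\Gamma$ on the flat torus has total turning $2\pi\rho(\Gamma)$. This classical fact (see~\cite{Reinhart}) is a case of the Gauss--Bonnet formula. If $\Gamma$ is contractible, apply the formula to the disk it bounds. Otherwise lift $\Gamma$ to a simple closed curve on the flat cylinder $\mathbb{R}^2/\mathbb{Z}u$, where $u\in\mathbb{Z}^2$ is its homotopy class, and apply the formula to the annulus between this lift and a distant closed geodesic.

Our circuit turns by $2\pi t(c)$ along each corner $c$. It goes straight at a crossing, and it makes two right turns of $\pi/2$ when it follows a side. Hence $t(\Gamma)-y/2=\rho(\Gamma)$. As $\Gamma$ has $x+y$ corners, $w(\Gamma)=x+y-3t(\Gamma)$, and \eqref{eq:weight} follows. Finally $(x,y,\rho)$ equals $(\deg(v),0,1)$ around a vertex $v$, and $(0,\deg(f),-1)$ around a face $f$.
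\end{proof}

\subsection{Description of $\phi$}

Fix an edge $e_0$ of the root-face. For an edge $e$, let $\lambda(e)$ be the infimum of the weights of the corner walks from $e_0$ to $e$. If these values are finite, put
\[
\mu_H(c)=w(c)+\lambda(e)-\lambda(e')\qquad\text{for every corner $c$ from $e$ to $e'$.}
\]

\begin{proposition}\label{prop:exist}
If $H\in\cH$, then $\lambda$ is finite and $\mu_H$ is an admissible marking.
\end{proposition}

For $H\in\cH$ we define $\phi(H)$ as the opening of $\mu_H$. We will see that $\phi$ is the inverse of $\psi$. Consequently it depends neither on the drawing nor on $e_0$, and it coincides with the inverse mapping of~\cite{BFL}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first show that closures belong to $\cH$. We then show that $\mu_H$ is the only possible admissible marking with a balanced opening, and finally we prove Proposition~\ref{prop:exist}.

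\subsection{Closures belong to $\cH$}

\begin{lemma}\label{lem:image}
For every $U\in\cU$ we have $\psi(U)\in\cH$.
\end{lemma}

\begin{proof}
Let $R$ be a disk-region of $\psi(U)$ that is not a face. Say that it contains $n$ vertices, $m$ edges and $q$ faces, of which $j\in\{0,1\}$ are hexagonal. From $n-m+q=1$ and $4q+2j=2m+\ell(R)$ we get
\[
\ell(R)=2(m-2n)+4+2j.
\]
So $(\ast)$ follows if $m\geq 2n+1$. For $n=0$ this holds because $R$ is not a face. For $n\geq 1$, the plain edges of $U$ that join two vertices of $R$ form a forest, since $U$ has no contractible cycle. Hence at least $3n-(n-1)=2n+1$ edges of $U$ are incident to these $n$ nodes, and all of them lie in $R$.\footnote{Essential irreducibility is also expressed in~\cite{BFL}, equivalently, as irreducibility of the periodic planar lift. The same count gives that form directly. If the interior $R$ of a cycle of the lift contains $j$ hexagons and $n\geq1$ vertices, then the plain edges joining these vertices bound at most $j$ finite faces. So there are at most $n-1+j$ of them, whence $m\geq 2n+1-j$ and $\ell(R)\geq6$.}
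\end{proof}

\subsection{Balancedness and uniqueness}

\begin{lemma}\label{lem:balanced}
The opening $U$ of an admissible marking $\mu$ is balanced if and only if $\mu-w$ is a gradient.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:weight}, $\mu-w$ sums to zero around every vertex and every face. Let $C$ be a directed cycle of $U$ of length $y$. Suppose that it has $r$ incident half-edges on its right in $U$, and $x$ in $H$. The corners of $H$ on the right of $C$ form a circuit $\Gamma_C$ homotopic to $C$, which makes $x$ crossings and follows $y$ sides. So $w(\Gamma_C)=x-y/2$ by \eqref{eq:weight}. The marked corners of $\Gamma_C$ correspond to the half-edges on the right of $C$ that get detached, so $\mu(\Gamma_C)=x-r$. Hence
\[
(\mu-w)(\Gamma_C)=y/2-r.
\]
In $U$ the cycle $C$ has $y$ incident half-edges in total, so this quantity vanishes exactly when they are evenly split between the two sides. Since the circuits $\Gamma_C$ generate the first homology group, the criterion at the end of Section~\ref{sec:prelim} concludes the proof.
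\end{proof}

\begin{lemma}\label{lem:unique}
If an admissible marking $\mu$ of $H$ has a balanced opening, then $\mu=\mu_H$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:balanced} there is a function $h$, with $h(e_0)=0$, such that $\mu(c)=w(c)+h(e)-h(e')$ for every corner $c$ from $e$ to $e'$. A corner walk $P$ from $e_0$ to $e$ therefore has weight $h(e)+\mu(P)\geq h(e)$, with equality if it uses no marked corner.

Every edge is reached by such a walk. This is clear for the edges of the root-face. If it holds for the edges of the parent of $f$, then it holds for the edge of the first side of $f$, from which the three unmarked corners of $f$ lead to its other edges. By (ii) it holds for all edges. Thus $h=\lambda$ and $\mu=\mu_H$.
\end{proof}

\subsection{There is no negative cycle}

A \emph{ring} is a circuit that crosses at least one edge and crosses no edge twice. Its crossings cut it into \emph{visits}, each of which stays within one face.

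\begin{lemma}\label{lem:ring}
Let $H\in\cH$. Every ring $\Gamma$ satisfies $w(\Gamma)\geq 0$. Moreover, if $w(\Gamma)=0$ and $\Gamma$ visits only quadrangles, each at most once, then $\Gamma$ bounds on its left a disk that avoids the root-face.
\end{lemma}

\begin{proof}
Suppose that $\Gamma$ makes $x$ crossings, hence $x$ visits, and follows $y$ sides. Let $x-k$ be the number of distinct faces it visits, so that $k\geq0$ counts the repeated visits. Let $\eps=1$ if it visits the root-face and $\eps=0$ otherwise. Call a side of a visited face \emph{free} if $\Gamma$ neither follows it nor crosses its edge, and let $p$ be the number of free sides.

The $2x$ sides of the crossed edges and the $y$ followed sides are all distinct, because $\Gamma$ repeats no corner and crosses no edge twice. Adding up the degrees of the visited faces thus gives $4(x-k)+2\eps=2x+y+p$. With \eqref{eq:weight} this becomes
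\begin{equation}\label{eq:ring}
2w(\Gamma)=p+4k-2\eps-6\rho(\Gamma).
\end{equation}
Note that the visits to a face cut off disjoint thin strips along its contour, which are on the left of $\Gamma$. The rest of the face is a single polygon on the right of $\Gamma$, and it is incident to all the free sides of that face.

\smallskip\noindent\emph{Case $\rho(\Gamma)=-1$.} Then $w(\Gamma)>0$ by \eqref{eq:ring}.

\smallskip\noindent\emph{Case $\rho(\Gamma)=0$.} If $k\geq1$, then $w(\Gamma)>0$. If $k=0$, the free sides form a closed walk of $H$ that runs parallel to $\Gamma$ on its right. This walk is non-contractible, so it is not empty, and it has even length. Hence $p\geq 2$ and $w(\Gamma)\geq 1-\eps$.

\smallskip\noindent\emph{Case $\rho(\Gamma)=1$.} If $k\geq2$, then $w(\Gamma)\geq0$ by \eqref{eq:ring}. Otherwise let $R$ be the union of the disk $D$ on the left of $\Gamma$, of the visited faces, and of the crossed edges. It is a region, it contains a vertex, and its boundary sides are the free sides.

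If $k=0$, then $R$ is obtained by adding a collar to $D$, so it is a disk-region. By $(\ast)$ we have $p\geq 6$, and $p\geq8$ if $R$ contains the root-face. Hence $w(\Gamma)\geq0$, and the inequality is strict if $\eps=0$ and $D$ contains the root-face.

If $k=1$, then $R$ is obtained by adding to $D$ a collar and one band, which goes through the face visited twice. So $R$ is an annulus, and the free sides form two closed walks, one along each of its ends. If neither walk is empty, then $p\geq4$. If one of them is reduced to a vertex, then adding this vertex to $R$ gives a disk-region, and $p\geq6$ by $(\ast)$. Either way $2w(\Gamma)\geq 4+4-2-6=0$.

\smallskip
For $k=\eps=0$ we have found $w(\Gamma)>0$ except when $\rho(\Gamma)=1$ and $D$ avoids the root-face. This is the second assertion.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:exist}}\label{sec:exist}

A closed corner walk splits into closed corner walks that pass through no edge twice. Each of these is a ring or, if it makes no crossing, the circuit around a face. By Lemmas~\ref{lem:weight} and~\ref{lem:ring} they all have non-negative weight. Hence $\lambda$ is finite, and $\mu_H$ takes non-negative integer values by the triangle inequality.

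The functions $\mu_H$ and $w$ have the same sum along every circuit. By Lemma~\ref{lem:weight}, $\mu_H$ is therefore a marking that satisfies (i). Moreover $\mu_H$ vanishes along every walk of minimum weight from $e_0$, so that
\begin{quote}
$(\ast\ast)$\ \ every edge can be reached from $e_0$ using only unmarked corners.
\end{quote}
In particular every edge is entered by an unmarked corner (for $e_0$, take one in the root-face). So the two sides of an edge are never both first sides.

Suppose that (ii) fails. Then there are distinct quadrangles $f_1,\dots,f_x$, with $x\geq1$, such that $f_{i}$ is the parent of $f_{i+1}$ for all $i$ modulo $x$. Let $s_i$ be the first side of $f_i$, let $d_i$ be its edge, and let $s_i'$ be the other side of $d_i$, which is in $f_{i-1}$. Since $s'_i$ is not a first side, the edges $d_i$ are distinct and $s'_{i+1}\neq s_i$. Let $\Gamma$ be the ring that, for each $i$, goes clockwise in $f_i$ from $s_i$ to $s'_{i+1}$ and then crosses $d_{i+1}$. It uses no marked corner, because the marked corner of $f_i$ precedes $s_i$. So $w(\Gamma)=\mu_H(\Gamma)=0$, and by Lemma~\ref{lem:ring} it bounds on its left a disk $D$ that avoids the root-face.

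Let $A$ be the non-empty set of edges having an end in $D$. The root-face is unvisited and outside $D$, so $e_0\notin A$. Consider a corner $c$ from an edge not in $A$ to an edge in $A$. Its vertex is outside $D$, so the edge it enters has exactly one end in $D$, and is one of the crossed edges $d_i$. Two corners enter $d_i$. The one that precedes $s'_i$ belongs to $\Gamma$, so its vertex is in $D$. Hence $c$ is the one that precedes $s_i$, which is marked. Thus $A$ cannot be reached from $e_0$ through unmarked corners, contradicting $(\ast\ast)$. This proves (ii).\qed

\subsection{End of the proof}

By Lemma~\ref{lem:image}, $\psi$ sends $\cUbal$ into $\cH$. Let $H\in\cH$. By Lemma~\ref{lem:opening}, the preimages of $H$ in $\cUbal$ are the balanced openings of its admissible markings. The marking $\mu_H$ is admissible by Proposition~\ref{prop:exist}. Its opening $\phi(H)$ is balanced by Lemma~\ref{lem:balanced}, since $\mu_H-w$ is a gradient by definition. By Lemma~\ref{lem:unique} no other admissible marking has a balanced opening. So $\phi(H)$ is the unique preimage of $H$, and Theorem~\ref{thm:main} is proved.\qed

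\section{Link with balanced Schnyder orientations}\label{sec:schnyder}

We close by showing that the same weights yield the existence theorem of~\cite{GL,Lev} in the form used in~\cite{BFL}. Let $M$ be a toroidal map, not necessarily bipartite, and let $Q$ be its angular map. This is the bipartite quadrangulation whose white and black vertices are the vertices and faces of $M$, the edges of $M$ being the white diagonals of its faces. The map $M$ is essentially $3$-connected if and only if $Q$ is essentially irreducible (see~\cite[Section 2]{BFL}).

The \emph{derived map} is obtained from $Q$ by putting an \emph{edge-vertex} in each face, joining it to the four corners of that face, and erasing the edges of $Q$. A \emph{Schnyder orientation} of the derived map has outdegree $1$ at the edge-vertices and $3$ at the other vertices. It is \emph{balanced} if every non-contractible cycle of $M$, seen in the derived map, has as many outgoing edges on its right as on its left.

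\begin{proposition}[\cite{GL,Lev}]
If $Q$ is essentially irreducible, then the derived map has a balanced Schnyder orientation.
\end{proposition}

\begin{proof}
Lemmas~\ref{lem:weight} and~\ref{lem:ring} apply to $Q$ with the same proofs, now with $\eps=0$ throughout. As at the start of Section~\ref{sec:exist}, distances from any edge give a choice $\mu$ of one marked corner per face, with three unmarked corners per vertex, such that $\mu-w$ is a gradient. The edges of the derived map correspond to the corners of $Q$. Direct the marked ones away from their edge-vertex and the other ones toward it. This is a Schnyder orientation.

Let $C$ be a directed non-contractible cycle of $M$ of length $n$, and let $N$ be the number of corners of $Q$ at the vertices of $C$ that lie strictly on its right. The outgoing edges on the right of $C$ are given by the $\gamma_1$ unmarked corners among these $N$, and by the $\gamma_2$ faces of $Q$ traversed by $C$ whose marked corner is the black corner on the right.

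Consider these $N$ corners and, in each of the $n$ traversed faces, the two white corners and the black corner on the left. Together they form a circuit $\Gamma$ homotopic to $C$, which follows $2n$ sides and makes $N+n$ crossings. By \eqref{eq:weight} we have $w(\Gamma)=N$, while $\mu(\Gamma)=(N-\gamma_1)+(n-\gamma_2)$. These two numbers are equal, so $\gamma_1+\gamma_2=n$. Reversing $C$ shows that there are also $n$ outgoing edges on its left.
\end{proof}

\end{document}
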